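\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Sharp exponents for products of conjugacy classes]{Sharp exponents for products of conjugacy classes in alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\Alt(n)$, let $\varepsilon>0$ and let $n$ be large in terms of $\varepsilon$. We prove that normal subsets $A$, $B$, $C$ of $G$ with $|A||B||C|\geq |G|^{2+\varepsilon}$ satisfy $ABC=G$, and that the same holds for any fixed larger number of factors. In particular three normal subsets of size at least $|G|^{2/3+\varepsilon}$ suffice. We also prove that the square of a normal subset of size at least $|G|^{3/4+\varepsilon}$ contains $G\setminus\{1\}$. The exponents $2$, $2/3$ and $3/4$ are best possible.
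\end{abstract}

\maketitle

\section{Introduction}

A subset of a group is normal if it is a union of conjugacy classes. A product of normal subsets is again normal and does not depend on the order of the factors. We ask how large a few normal subsets of $G=\Alt(n)$ must be, as powers of $|G|$, for their product to be $G$. In this introduction $n$ is assumed to be large.

Mar\'oti and Pyber \cite{MP} showed that eight normal subsets of size at least $|G|^{\gamma}$ suffice, for some $\gamma<1$. Garonzi and Mar\'oti \cite[Theorem 1.1]{GM} proved that four normal subsets suffice if the product of the sizes of any two of them is at least $|G|^{1+\varepsilon}$, and they asked about three. Dona \cite{Dona} answered this question: three normal subsets of size at least $|G|^{\gamma}$ have product $G$, for some unspecified $\gamma<1$. He noted that $\gamma$ cannot be less than $1/2$.

For squares, Larsen and Shalev \cite{LS} proved that a class of $\Sym(n)$ whose elements have at most $n^{1/4-\varepsilon}$ cycles has square $G$, and Keller, Lifshitz and Sheinfeld \cite{KLS} replaced $1/4$ by $2/5$ for classes of even permutations. Recently Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS} proved that $C^2\supseteq G\setminus\{1\}$ for every class $C$ of $G$ of size at least $|G|^{\gamma}$, again for some unspecified $\gamma<1$. They left open the problem of finding the optimal $\gamma$.

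We determine the optimal exponent in both problems.

\begin{theorem}\label{main}
For every $\varepsilon>0$ and every integer $k\geq 3$ there is $N$ with the following property. If $n\geq N$ and $A_1,\ldots,A_k$ are normal subsets of $G=\Alt(n)$ with $|A_1|\cdots|A_k|\geq |G|^{2+\varepsilon}$, then $A_1\cdots A_k=G$.
\end{theorem}

\begin{theorem}\label{square}
For every $\varepsilon>0$ there is $N$ with the following property. If $n\geq N$ and $A$ is a normal subset of $G=\Alt(n)$ with $|A|\geq |G|^{3/4+\varepsilon}$, then $A^2\supseteq G\setminus\{1\}$.
\end{theorem}

The case $k=4$ of Theorem \ref{main} replaces the six inequalities of \cite{GM} by one which they imply. The case $k=3$ shows that every $\gamma>2/3$ is admissible in Dona's theorem for large $n$, and it allows the three sizes to be very different. Both theorems will be deduced from the following statement.

\begin{theorem}\label{triples}
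For every $\varepsilon>0$ there is $N$ with the following property. Let $\alpha_1,\alpha_2,\alpha_3$ be partitions of $n\geq N$ whose total number of parts is at most $(1-\varepsilon)n$ and is congruent to $n$ modulo $2$. Then there are $a_1,a_2,a_3\in\Sym(n)$ of cycle types $\alpha_1,\alpha_2,\alpha_3$ with $a_1a_2a_3=1$.
\end{theorem}

This is a version of the Hurwitz existence problem for branched covers in which the cover is not required to be connected. The proof uses compactness and gives no value for $N$.

None of the exponents can be lowered. Recall that the $l$-cycles form a set of size $|G|^{l/n+o(1)}$. Let $n$ be odd, let $A_1$ consist of the $n$-cycles, and let $A_2,\ldots,A_k$ consist of the $l$-cycles, where $l$ is the largest odd integer with $(k-1)(l-1)<n-1$. The sizes have product $|G|^{2-o(1)}$. But $1\notin A_1\cdots A_k$, since an $n$-cycle is not a product of fewer than $n-1$ transpositions.

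Next let $3$ divide $n$, let $A=B$ consist of the $(2n/3-1)$-cycles and let $C$ be the class of type $3^{n/3}$. All three have size $|G|^{2/3+o(1)}$. Suppose that $abc=1$ with $a\in A$, $b\in B$, $c\in C$. On an orbit of $\langle a,b\rangle$ avoiding the support of $a$ we would have $b=c^{-1}$, which is impossible as $b$ has no $3$-cycle. So $\langle a,b\rangle$ is transitive, and by the Riemann--Hurwitz formula $a,b,c$ have at most $n+2$ cycles in total. They have $n+4$, so $1\notin ABC$. Finally, Bertram \cite{Bertram} showed that the products of two $l$-cycles do not cover $G\setminus\{1\}$ when $l<\lfloor 3n/4\rfloor$, so $3/4$ is optimal in Theorem \ref{square}.

The paper is organized as follows. Section \ref{delta} passes from sizes to numbers of cycles, and Section \ref{background} collects the known results that we use. In Section \ref{prime} we construct certain rational functions of prime degree. Their existence is a special case of a recent theorem of Song, Wen and Zhang \cite{SWZ}; we give a short direct proof based on their idea. Section \ref{gluing} describes two operations on triples of permutations, and in Section \ref{blocks} we use them to build pieces of bounded degree. These pieces are assembled in Section \ref{prooftriples} to prove Theorem \ref{triples}. The plan of cutting long cycles and gluing them back is also found in \cite{Dona}, and that of removing short cycles before applying character bounds in \cite{LS,KLMS}. Theorems \ref{main} and \ref{square} are proved in Section \ref{proofmain}.

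\section{The $\delta$ of a normal set}\label{delta}

Permutations are composed from right to left. Fixed points count as cycles, and a cycle is often identified with its set of points. As in \cite{GM}, if $C$ is a conjugacy class of $\Sym(n)$ or $\Alt(n)$, then $\delta(C)$ denotes $n$ minus the number of cycles of an element of $C$. The next lemma is a uniform version of \cite[Lemma 2.3]{GM}.

\begin{lemma}\label{size}
A normal subset $A$ of $G=\Alt(n)$ of size $|G|^{\gamma}$ contains a class $C$ with $\delta(C)\geq \gamma n-o(n)$, where the error term depends only on $n$.
\end{lemma}

\begin{proof}
The number of permutations with $n-j$ cycles is the coefficient of $z^j$ in $\prod_{i=1}^{n-1}(1+iz)$, which is at most $\binom{n-1}{j}n^j$. So if $C\subseteq A$ has maximal $\delta$, then $|A|\leq 2^nn^{\delta(C)}$. Now use $\log|G|\sim n\log n$.
\end{proof}

\section{Background on products of conjugacy classes}\label{background}

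A \emph{solution} of degree $m$ is a triple $(a_1,a_2,a_3)$ of permutations of a set of size $m$ with $a_1a_2a_3=1$. Indices are read modulo $3$. Comparing signs shows that the total number of cycles of a solution is congruent to $m$ modulo $2$. A solution is \emph{transitive} if it generates a transitive group. Since $(a_2,a_3,a_1)$ and $(a_3^{-1},a_2^{-1},a_1^{-1})$ are solutions too, the existence of a solution, or of a transitive one, with given cycle types does not depend on their order. By the Riemann existence theorem, solutions correspond to possibly disconnected covers of the sphere branched over at most three points.

For all integers $p,q,r\geq2$ there is a finite group with elements of orders $p,q,r$ whose product is $1$ \cite{Miller}. Its regular representation gives a solution in which all cycles of $a_1,a_2,a_3$ have lengths $p,q,r$ respectively. We call this a \emph{regular solution} of type $(p,q,r)$.

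The following is contained in \cite[Propositions 5.2 and 5.3]{EKS}.

\begin{theorem}[Edmonds, Kulkarni, Stong]\label{eks}
Let $\alpha_1,\alpha_2,\alpha_3$ be partitions of $m\geq5$ whose total number of parts is at most $m+2$ and is congruent to $m$ modulo $2$. Suppose that $\alpha_1=(m)$, or that $\alpha_1=(m-1,1)$ and $\alpha_2,\alpha_3$ are not both $2^{m/2}$. Then there is a transitive solution with these cycle types.
\end{theorem}

\begin{lemma}\label{fusion}
Let $n\geq5$ and let $C,D$ be classes of $\Sym(n)$ contained in $\Alt(n)$. Then $CD$ contains a class $E$ with $\delta(E)\geq\min\{\delta(C)+\delta(D),\,n-2\}$.
\end{lemma}

\begin{proof}
If $\delta(C)+\delta(D)\leq n-1$, then $\delta(E)=\delta(C)+\delta(D)$ can be achieved by \cite[Lemma 4.2]{EKS}. Otherwise Theorem \ref{eks} provides an $n$-cycle or an $(n-1)$-cycle in $CD$, unless both classes have type $2^{n/2}$. In that case the regular dihedral group of order $n$ provides a product with two cycles.
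\end{proof}

If $C_1,\ldots,C_s$ are classes of a finite group $H$, then by the formula of Frobenius $1\in C_1\cdots C_s$ if and only if
\begin{equation}\label{frob}
\sum_{\chi\in\Irr(H)}\frac{\chi(C_1)\cdots\chi(C_s)}{\chi(1)^{s-2}}\neq0 .
\end{equation}
Larsen and Shalev \cite[Theorem 1.2]{LS} proved that, for fixed $k$, if $\sigma\in\Sym(m)$ has at most $m^{o(1)}$ cycles of length less than $k$, then $|\chi(\sigma)|\leq\chi(1)^{1/k+o(1)}$ for all $\chi\in\Irr(\Sym(m))$. Liebeck and Shalev \cite[Theorem 1.1]{LiSh} proved that $\sum_{\chi\in\Irr(\Sym(m))}\chi(1)^{-c}\to2$ as $m\to\infty$, for every $c>0$. These results have the following well-known consequence.

\begin{lemma}\label{chars}
Fix positive integers $J,k_1,k_2,k_3$ with $1/k_1+1/k_2+1/k_3<1$, and let $m$ be sufficiently large. Let $\alpha_1,\alpha_2,\alpha_3$ be partitions of $m$ whose total number of parts is congruent to $m$ modulo $2$, and such that $\alpha_i$ has at most $J$ parts less than $k_i$. Then there is a solution with these cycle types.
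\end{lemma}

\begin{proof}
The two linear characters contribute $2$ to the sum in (\ref{frob}). Every other character contributes at most $\chi(1)^{-c}$ in absolute value, for a fixed $c>0$. So the sum is $2+o(1)$.
\end{proof}

A class of $\Alt(n)$, or its cycle type, is called \emph{exceptional} if the class is not a class of $\Sym(n)$. We need \cite[Theorem 3]{LT}.

\begin{theorem}[Larsen, Tiep]\label{lt}
If $n$ is sufficiently large and $C,D$ are exceptional classes of $\Alt(n)$ of the same cycle type, then $CD\supseteq\Alt(n)\setminus\{1\}$.
\end{theorem}

The argument for the next lemma is that of \cite[Lemma 5.4]{GM}.

\begin{lemma}\label{split}
Let $C_1,\ldots,C_s$ be classes of $\Alt(n)$, no two of which have the same exceptional cycle type. If the product of the corresponding classes of $\Sym(n)$ contains $1$, then so does $C_1\cdots C_s$.
\end{lemma}

\begin{proof}
It is enough to see that the sum in (\ref{frob}) for $\Alt(n)$ depends only on the cycle types of the $C_j$. This is clear for the terms of characters restricted from $\Sym(n)$. The other characters come in couples $\psi^+,\psi^-$ whose sum is such a restriction, and $\psi^+$ and $\psi^-$ agree outside one exceptional cycle type \cite[Theorems 2.5.7 and 2.5.13]{JK}. So they agree on all the $C_j$ but at most one, and the sum of their two terms depends only on the cycle types.
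\end{proof}

\section{Rational functions of prime degree}\label{prime}

The next proposition is a genus zero case of \cite[Theorem 1.1]{SWZ}. The idea of reducing modulo the degree and solving the moment equations of Henrio \cite{Henrio} there is taken from \cite{SWZ}. In this case the theory of stable reduction can be replaced by Hensel's lemma, so we include a proof.

\begin{proposition}\label{hensel}
Let $\ell$ be an odd prime. For $i=1,2,3$ let $\alpha_i=(e_{i1},\ldots,e_{im_i})$ be a partition of $\ell$ with $m_i\geq2$, and suppose that $m_1+m_2+m_3=\ell+2$. Then there is a complex rational function of degree $\ell$, unramified outside the fibres of $0,\infty,1$, whose local degrees in these fibres are $\alpha_1,\alpha_2,\alpha_3$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the valuation ring of $\overline{\mathbb Q}_\ell$. It is henselian, with residue field $\mathbb F=\overline{\mathbb F}_\ell$. Choose $\pi_i\in\mathcal O$ with $\pi_i^{m_i-1}=\ell$. Put $(t_1,t_2,t_3)=(0,1,-1)$ and $(\lambda_1,\lambda_2,\lambda_3)=(-2,1,1)$. Then $F=\ell^{-1}\sum_i\lambda_i(z-t_i)^\ell$ lies in $\mathbb Z[z]$ and has degree less than $\ell$.

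We introduce unknowns $\tau$ and $u_{ij},\sigma_{ij}$ for $1\leq j\leq m_i-1$, and set $u_{im_i}=0$. Define polynomials $E_{ik}(u)$ by $\prod_j(1-u_{ij}T)^{e_{ij}}=\sum_kE_{ik}(u)T^k$, and put
$$U_i=\sum_{k=1}^{m_i-1}\sigma_{ik}(z-t_i)^{\ell-k},\qquad V_i=\sum_{k=m_i}^{\ell}\pi_i^{k-m_i+1}E_{ik}(u)(z-t_i)^{\ell-k},$$
and $P_i=(z-t_i)^\ell+\ell U_i+\ell V_i$. Consider the system
\begin{gather}
E_{ik}(u)=\pi_i^{m_i-1-k}\sigma_{ik}\qquad(1\leq i\leq3,\ 1\leq k\leq m_i-1),\label{eqA}\\
F+\sum_i\lambda_i(U_i+V_i)+\tau(P_2-P_3)=0.\label{eqB}
\end{gather}
The left side of (\ref{eqB}) has degree less than $\ell$ in $z$, so we have $2\ell-1$ equations over $\mathcal O$ in $2\ell-1$ unknowns. We first solve them over $\mathbb F$.

Over $\mathbb F$, equation (\ref{eqB}) becomes
\begin{equation}\label{eqC}
F+\sum_i\lambda_iU_i-2\tau=0,
\end{equation}
a linear system in $(\sigma,\tau)$ not involving $u$. We claim that its matrix is invertible, that is, the polynomials $1$ and $(z-t_i)^{\ell-k}$, for $1\leq k\leq m_i-1$, span the polynomials of degree less than $\ell$. Let $L$ be a linear form vanishing on all of them. Then $\Phi(t)=L((z-t)^{\ell-1})$ has degree at most $\ell-2$ and vanishes at $t_i$ to order at least $m_i-1$. As $\sum_i(m_i-1)=\ell-1$, we get $\Phi=0$. The binomial coefficients $\binom{\ell-1}{j}$ are nonzero in $\mathbb F$, so $L=0$, proving the claim.

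Next we show that $\sigma_{i,m_i-1}\neq0$ in the solution of (\ref{eqC}). Let $Q_i=(z-t_i)^\ell$ and $W_i=(z-t_i)^{\ell-1}+U_i'$ in $\mathbb F[z]$. We have $\sum_i\lambda_iQ_i=0$, and differentiating (\ref{eqC}) gives $\sum_i\lambda_iW_i=0$. Hence the polynomials $W_iQ_j-W_jQ_i$, for $i\neq j$, are nonzero scalar multiples of a single polynomial $D$. Each $W_i$ is monic of degree $\ell-1$. So $\deg D\leq2\ell-2$, and $D$ has the same order at $t_i$ as $W_i$. This order is at least $\ell-m_i$. Since $\sum_i(\ell-m_i)=2\ell-2$, it equals $\ell-m_i$, which means that $\sigma_{i,m_i-1}\neq0$.

Now fix $i$ and drop it from the notation. Over $\mathbb F$, the equations (\ref{eqA}) say that $E_1=\cdots=E_{m-2}=0$ and $E_{m-1}=\sigma_{m-1}$. The first $m-2$ of these are homogeneous in $m-1$ unknowns, so they have a nonzero solution $u$. Let $s_k=\sum_{j=1}^me_ju_j^k$. Then $s_0=\ell=0$, and Newton's identities give $s_1=\cdots=s_{m-2}=0$ and $s_{m-1}=-(m-1)E_{m-1}$. Since $u_m=0$, the $u_j$ take at least two values. So for each value the sum of the corresponding $e_j$ lies between $1$ and $\ell-1$, and is nonzero in $\mathbb F$. A Vandermonde determinant now shows that there are $m$ distinct values, and then that $s_{m-1}\neq0$. After scaling $u$ we have $E_{m-1}=\sigma_{m-1}$. The Jacobian matrix $(ke_ju_j^{k-1})$ of $s_1,\ldots,s_{m-1}$ with respect to $u_1,\ldots,u_{m-1}$ is invertible. By Newton's identities, so is that of $E_1,\ldots,E_{m-1}$.

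Thus (\ref{eqA}) and (\ref{eqB}) have a solution over $\mathbb F$ at which the Jacobian matrix is block triangular and invertible. By Hensel's lemma it lifts to $\mathcal O$. For the lift, (\ref{eqA}) and (\ref{eqB}) give
$$P_i=\prod_j(z-t_i-\pi_iu_{ij})^{e_{ij}},\qquad -2P_1+(1+\ell\tau)P_2+(1-\ell\tau)P_3=0,$$
and the $\ell+2$ numbers $t_i+\pi_iu_{ij}$ are distinct. Embed $\overline{\mathbb Q}_\ell$ in $\mathbb C$. The function $2P_1/((1+\ell\tau)P_2)$ has the required three fibres, and by the Riemann--Hurwitz formula it has no other ramification.
\end{proof}

\section{Gluing and covering}\label{gluing}

Let $(a_1,a_2,a_3)$ be a solution. An \emph{$i$-link} is an ordered pair of points $(x,a_{i+1}x)$. It goes from the cycle of $a_i$ containing $x$ to the cycle of $a_i$ containing $a_{i+1}x$. If these two cycles coincide, the link is a \emph{port} of that cycle. Links are \emph{disjoint} if they have no common point. A point lies in at most two $i$-links, so any link meets at most four $i$-links. In a transitive solution in which $a_i$ has more than one cycle, there is an $i$-link from each cycle of $a_i$ to a different one.

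The first operation is conjugation of one factor by a transposition. It is a familiar device; see for example \cite[Section 3]{LT}.

\begin{lemma}\label{glue}
Let $b=a_{i+1}$. Suppose that the $i$-link $(x,bx)$ goes from $u$ to $u'$, and that $(y,by)$ goes from $v$ to $v'$, where $v\neq v'$ and $\{v,v'\}\cap\{u,u'\}=\emptyset$. Let $t=(x\ y)$. Replacing $a_{i+1}$ by $tbt$ and $a_i$ by $a_i\,(bx\ by)\,t$ gives a solution with the following properties.
\begin{enumerate}
\item The cycle types of $a_{i+1}$ and $a_{i+2}$ are unchanged.
\item If $u\neq u'$, then $u$ merges with $v$ and $u'$ merges with $v'$. If $u=u'$, then $u,v,v'$ merge into one cycle, and $(x,by)$ is a port of it. The other cycles of $a_i$ are unchanged.
\item A link of any index which is disjoint from the two given links remains a link, and joins the corresponding cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(bx\ by)=btb^{-1}$, the product $a_ia_{i+1}$ is unchanged. Multiplying by a transposition of points in distinct cycles merges those cycles, and $tbt(x)=by$. This proves (1) and (2). The new $a_i$ agrees with the old one outside $\{x,y,bx,by\}$, and $tbt(z)=bz$ whenever $z,bz\notin\{x,y\}$. This proves (3), where a cycle $w$ of $b$ corresponds to the cycle $t(w)$ of $tbt$.
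\end{proof}

We call this \emph{gluing} the two links. The second operation is a cyclic cover.

\begin{lemma}\label{cover}
Take a solution on a set $\Omega$, a subset $I\subseteq\{1,2,3\}$, and for each $i\in I$ an $i$-link from a cycle $u_i$ to a different cycle $v_i$. For every $K\geq1$ the solution lifts to a solution on $\Omega\times\mathbb Z/K\mathbb Z$ in which each $u_i$ and each $v_i$ lifts to a single cycle, while every other cycle lifts to $K$ cycles of its own length. If $K\geq13$, then any four links have pairwise disjoint lifts.
\end{lemma}

\begin{proof}
Given functions $f_j:\Omega\to\mathbb Z/K\mathbb Z$, put $\tilde a_j(z,s)=(a_jz,s+f_j(z))$. The triples $(f_1,f_2,f_3)$ with $\tilde a_1\tilde a_2\tilde a_3=1$ form an additive group. Write $\mathbf 1_x$ for the indicator function of $x$. For an $i$-link $(x,bx)$, where $b=a_{i+1}$, this group contains the triple
$$f_i=\mathbf 1_{bx}-\mathbf 1_x,\qquad f_{i+1}=\mathbf 1_{b^{-1}x}-\mathbf 1_x,\qquad f_{i+2}=0.$$
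Add these triples over the given links. Then the sum of $f_j$ over a cycle of $a_j$ is $-1$ for $u_j$, is $1$ for $v_j$, and is $0$ for all other cycles. This proves the first assertion. For the second, a link has $K$ lifts, and at most $12$ of them meet three previously chosen links.
\end{proof}

A \emph{marked solution} is a solution with the following extra data. Some cycles are \emph{cores}, and each core has a chosen port. Some cycles are grouped into \emph{pairs}: an $i$-pair consists of two distinct cycles of $a_i$ and a chosen $i$-link from one to the other. No cycle is used twice, and all the chosen links are pairwise disjoint. The remaining cycles are \emph{plain}. The \emph{size} of a pair is the sum of the lengths of its two cycles.

By Lemma \ref{glue}, a core of $a_i$ can \emph{absorb} any $i$-pair. The result is a marked solution in which the pair has disappeared, the length of the core has grown by the size of the pair, and all other lengths are as before.

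\section{Blocks and frames}\label{blocks}

A \emph{block} is a marked solution with no cores and with at most one $i$-pair for each $i$. Its \emph{profile} is the triple $(x_1,x_2,x_3)$ of probability vectors on $\mathbb N\cup\{\infty\}$ in which $x_i(t)$ is the proportion of points lying in plain cycles of $a_i$ of length $t$, and $x_i(\infty)$ is the proportion lying in the $i$-pair. We write $e_t$ for the unit vector at $t$. With the convention $1/\infty=0$, put
$$\kappa(x_1,x_2,x_3)=\sum_{i=1}^3\sum_t\frac{x_i(t)}{t}-1.$$
By Lemma \ref{cover}, the degree of a block can be multiplied by any $K\geq13$ without changing the profile, and this makes the sizes of the pairs divisible by $K$. The same lemma makes the chosen links disjoint, so disjointness may be ignored when we construct a block with a given profile.

\begin{lemma}\label{pure}
For all $p,q,r\in\{2,3,\ldots\}\cup\{\infty\}$ there is a block with profile $(e_p,e_q,e_r)$.
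\end{lemma}

\begin{proof}
If $p,q,r$ are finite, take a regular solution. For $(\infty,2,2)$ and its permutations take the regular Klein four-group, pairing the two cycles of one factor. In the remaining cases apply Theorem \ref{eks} in a large degree $m$ which is even and divisible by twice each finite entry. Use $t^{m/t}$ for a finite entry $t$ and $(m-1,1)$ for an infinite one. The two cycles of each factor of type $(m-1,1)$ form a pair.
\end{proof}

We call these blocks \emph{pure} of type $(p,q,r)$.

\begin{proposition}\label{polytope}
Let $M,d$ be positive integers and let $\varepsilon>0$ be rational. Let $\Delta$ be the simplex of probability vectors on $\{1,\ldots,M,\infty\}$. There are finitely many blocks, with profiles in $\Delta^3$ and with all pairs of size divisible by $d$, such that every $x\in\Delta^3$ with $\kappa(x)\leq-\varepsilon$ is a convex combination of their profiles.
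\end{proposition}

\begin{proof}
Divisibility by $d$ can be arranged at the end. It is enough to treat a vertex $x$ of the polytope $\{x\in\Delta^3:\kappa(x)\leq-\varepsilon\}$. Such a vertex is rational and lies on an edge of $\Delta^3$. If it is a vertex of $\Delta^3$, then Lemma \ref{pure} applies. Otherwise, up to order,
$$x=(e_p,\ e_q,\ \varphi e_s+(1-\varphi)e_r),\qquad s<r,\quad 0<\varphi<1,$$
and $1/p+1/q+1/r<1$. If $s\geq2$, then Lemma \ref{pure} applies to both ends of the edge. So let $s=1$. The end $(e_p,e_q,e_r)$ is the profile of a block, and $\kappa$ increases with $\varphi$. Hence it is enough to realize $x$ itself, or some point of the edge with $\kappa\geq-\varepsilon$. There are three cases.

First let $p$ or $q$ be infinite, say $p=\infty$. Take $m$ large and sufficiently divisible. Let $\alpha_1=(m-1,1)$, and let $\alpha_2$ be $q^{m/q}$, or $(m-1,1)$ if $q=\infty$. Let $\alpha_3$ consist of $\varphi m$ ones together with a partition of $(1-\varphi)m$ into parts $r$, or into the two parts $(1-\varphi)m-1$ and $1$ if $r=\infty$. The total number of parts is even and at most $(1-\varepsilon)m+6$, so Theorem \ref{eks} gives a transitive solution. In each factor involving $\infty$, pair the long cycle with a fixed point linked to it. The resulting profile is $x$.

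Next let $p,q$ be finite and $r=\infty$. Let $m$ be the least common multiple of $p$ and $q$. On $\mathbb Z/m\mathbb Z$ let $\sigma(z)=z+1$, and for $j\in\{p,q\}$ let $c_j$ add $j$ to the multiples of $j$ and fix the other points. Put $a_1=\sigma c_p^{-1}$ and $a_2=c_q\sigma^{-1}$. Their cycles are consecutive intervals of lengths $p$ and $q$ respectively, and they generate a transitive group. The multiples of $p$ and of $q$ have only $0$ in common. So $a_3=\sigma c_q^{-1}c_p\sigma^{-1}$ has a cycle of length $m/p+m/q-1$ and fixes the remaining points. Pairing this cycle with a fixed point linked to it gives a profile on the edge with $\kappa=0$.

Finally let $p,q,r$ be finite. Choose a prime $\ell>1/\varepsilon$ congruent to $1$ modulo $pq(r-1)$, and put $u=(\ell-1)(1/p+1/q)/(r-1)$. Then $ru<\ell-1$, and the partitions
$$(p^{(\ell-1)/p},1),\qquad(q^{(\ell-1)/q},1),\qquad(r^u,1^{\ell-ru})$$
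have $\ell+2$ parts in total. Let $f$ be the rational function given by Proposition \ref{hensel}, and choose a point of local degree $1$ in each of its three special fibres. Let $g$ be a cover of the sphere branched over these three points which corresponds to a regular solution of type $(p,q,r)$. Then $f\circ g$ is branched only over $0,\infty,1$. The local degrees are all $p$ over $0$, all $q$ over $\infty$, and $1$ or $r$ over $1$. The total number of points in these fibres is $(\ell-1+1/p+1/q+1/r)\deg g$. So we obtain a block without pairs whose profile lies on the edge and has $\kappa>-1/\ell>-\varepsilon$.
\end{proof}

For the rest of this section fix $k_1,k_2,k_3\in\mathbb N\cup\{\infty\}$ with $1/k_1+1/k_2+1/k_3<1$. Let $Z_0$ be a pure block of type $(k_1,k_2,k_3)$, and let $Z_i$ be a pure block of the type obtained by replacing $k_i$ by $\infty$. We arrange that these four blocks have the same degree $d\geq13$, where $d$ is even and divisible by $2k_i$ for every finite $k_i$.

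Let $J_1,J_2,J_3$ be finite multisets of positive integers. A \emph{frame} over $(J_1,J_2,J_3)$ is a marked solution satisfying the following for each $i$.
\begin{itemize}
\item If $k_i$ is finite, then there are no $i$-pairs. The plain cycles of $a_i$ are cycles with the lengths listed in $J_i$, together with $k_i$-cycles covering a number of points divisible by $d$.
\item If $k_i=\infty$, then every $i$-pair has size divisible by $d$, and the lengths of the plain cycles of $a_i$ are exactly those listed in $J_i$.
\end{itemize}

\begin{lemma}\label{frames}
The following frames exist.
\begin{enumerate}
\item For each $i$ and each residue $\rho$ modulo $d$, there is a frame $H_{i,\rho}$ over $(\emptyset,\emptyset,\emptyset)$ whose cores are $d^2$ cycles of $a_i$, all of length congruent to $\rho$. Its degree is divisible by $d$.
\item For each $i$ let $L_i$ be a finite list of residues modulo $d$, nonempty if $k_i=\infty$. Let $\nu$ be an integer. Suppose that for each $i$ the sum of the entries of $J_i$ and $L_i$ is $\nu$ modulo $d$, and that the total number of entries of all the $J_i$ and $L_i$ is $\nu$ modulo $2$. Then there is a frame over $(J_1,J_2,J_3)$, of degree congruent to $\nu$ modulo $d$, in which the lengths of the cores of $a_i$ have the residues listed in $L_i$.
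\end{enumerate}
\end{lemma}

\begin{proof}
We first construct solutions with all the required properties, except that the intended cores have no chosen ports. Instead they will satisfy the following condition, where $h$ is the total number of pairs and intended cores:
\begin{quote}
$(*)$ from each intended core there are at least $4h$ links to intended cores.
\end{quote}
We use Lemma \ref{chars} with every infinite $k_j$ replaced by $7$, which keeps the sum of the reciprocals below $1$.

For part (1) let $\lambda\equiv\rho\pmod d$ be large and let $m=d\lambda$. Take $\alpha_i=\lambda^d$. For $j\neq i$ take $\alpha_j=k_j^{m/k_j}$, or $\alpha_j=(m-1,1)$ if $k_j=\infty$. Lemma \ref{chars} gives a solution. If $j\neq i$ and $k_j=\infty$, then the fixed point of $a_j$ is moved by $a_{j+1}$, since otherwise $a_i$ would fix it. So the two cycles of $a_j$ are linked and can serve as a pair. Now apply Lemma \ref{cover} with $K=d$. All $d^2$ cycles of the new $a_i$ are intended cores, and $(*)$ holds since $\lambda$ is large.

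For part (2) let $m\equiv\nu\pmod d$ be large. If $L_i$ is empty, complete $J_i$ to a partition of $m$ with parts $k_i$; the number of added parts is even. Otherwise complete $J_i$ with $|L_i|$ parts having the listed residues, each at least $m/(2|L_i|)$. These are the intended cores. Lemma \ref{chars} gives a solution, and $(*)$ holds since only boundedly many points lie in the cycles listed in $J_i$.

It remains to create the ports. Let $j\in\{1,2,3\}$. In the solution used in Lemma \ref{pure} for the type of $Z_j$, the factor $a_j$ has a long cycle and one fixed point. The long cycle has a port and a link to the fixed point. Applying Lemma \ref{cover} with $K=d$, we get a pure block $S_j$ of the same type as $Z_j$, of degree divisible by $d$, with the following properties. Its $j$-pair consists of cycles $v,v'$ of lengths divisible by $d$, the chosen link goes from $v$ to $v'$, and $v$ has a port disjoint from all the chosen links.

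By $(*)$ we can choose a link from each intended core to an intended core, so that these links and those of the pairs are pairwise disjoint. For each intended core $u$ in turn, say a cycle of $a_j$, add a disjoint copy of $S_j$ and glue the link chosen at $u$ to the link from $v$ to $v'$. By Lemma \ref{glue}, both $v$ and $v'$ merge into intended cores, no residue modulo $d$ changes, and $u$ acquires the port of $v$. The other links and ports that we chose survive. The other pairs and the plain cycles of $S_j$ are of the kind allowed in a frame.
\end{proof}

\section{Proof of Theorem \ref{triples}}\label{prooftriples}

We may assume that $\varepsilon$ is rational. Suppose that the theorem fails for a sequence of triples $(\alpha_1,\alpha_2,\alpha_3)$ with $n\to\infty$. We pass to subsequences freely, take $n$ large, and use the word bounded for bounds independent of $n$. We will construct a solution with the given cycle types. The short parts will come mostly from blocks, and each long part will be grown from a core by absorbing pairs.

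\medskip
\noindent\emph{Step 1: the constants.}
We may assume that, for all $i$ and all $t\in\mathbb N$, the sum of the parts of $\alpha_i$ equal to $t$ is $(\mu_i(t)+o(1))n$. Put $\mu_i(\infty)=1-\sum_{t\in\mathbb N}\mu_i(t)$. The hypothesis gives $\sum_i\sum_t\mu_i(t)/t\leq1-\varepsilon$. If $\mu_i(\infty)>0$, put $k_i=\infty$. Otherwise choose a finite $k_i$ with $\mu_i(k_i)>0$ and $1/k_i\leq\sum_t\mu_i(t)/t$. Then $\sum_i1/k_i<1$, so Section \ref{blocks} provides $d$, the blocks $Z_0,\ldots,Z_3$ and the frames $H_{i,\rho}$. Let $c$ be the largest degree of these frames, and put
$$\eta=\frac1{16}\min\{\varepsilon,\mu_1(k_1),\mu_2(k_2),\mu_3(k_3)\}.$$
Choose an integer $M>3c/\eta$, larger than every finite $k_i$, such that $\sum_{M<t<\infty}\mu_i(t)<\eta$ for all $i$. Call a part \emph{long} if it exceeds $M$, and \emph{short} otherwise. For $t\leq M$ let $y_i(t)$ be the sum of the parts of $\alpha_i$ equal to $t$, and let $y_i(\infty)$ be the sum of its long parts. If $k_i$ is finite, then $y_i(\infty)<\eta n$.

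\medskip
\noindent\emph{Step 2: the short parts.}
Put $w_i(t)=y_i(t)$ for $t\leq M$ with $t\neq k_i$. If $k_i=\infty$, put $w_i(\infty)=y_i(\infty)-8\eta n$. If $k_i$ is finite, put
$$w_i(\infty)=0,\qquad w_i(k_i)=y_i(k_i)+y_i(\infty)-8\eta n\leq y_i(k_i)-7\eta n.$$
Each $w_i$ is nonnegative with sum $(1-8\eta)n$, and
$$\sum_i\sum_t\frac{w_i(t)}{t}\leq(1-\varepsilon)n\leq(1-\varepsilon/2)(1-8\eta)n.$$
Apply Proposition \ref{polytope}, with $\varepsilon/2$, to $(w_1,w_2,w_3)/((1-8\eta)n)$, and round the resulting numbers of blocks down. We obtain a disjoint union $X$ of blocks from a fixed finite list, with $\deg X\leq(1-8\eta)n$. Its plain cycles in $a_i$ account for some of the short parts of $\alpha_i$, including all but boundedly many of those different from $k_i$. Its pairs have sizes divisible by $d$. If $k_i$ is finite, then $X$ has no $i$-pairs and leaves at least $7\eta n/k_i$ parts equal to $k_i$ unused.

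\medskip
\noindent\emph{Step 3: the cores.}
For each $i$, set aside the largest long part of $\alpha_i$, if there is one. Divide the other long parts into groups of $d^2$ parts with the same residue $\rho$ modulo $d$, until fewer than $d^2$ of each residue remain. For each group take a copy of $H_{i,\rho}$ and assign its cores to the parts in the group. There are at most $3n/M$ long parts in all, so these frames have total degree less than $\eta n$.

Only boundedly many long parts are in no group. We may assume that their number in each $\alpha_i$ is constant, and that each of them either is constant or tends to infinity with a constant residue modulo $d$. Let $L_i$ list the residues of those in $\alpha_i$ which tend to infinity. If $k_i=\infty$, then the largest part of $\alpha_i$ tends to infinity, so $L_i$ is nonempty. Let $J_i$ consist of
\begin{itemize}
\item the constant long parts of $\alpha_i$ which are in no group,
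\item the short parts of $\alpha_i$ different from $k_i$ and not used by $X$, and
\item if $k_i$ is finite, fewer than $d/k_i$ parts equal to $k_i$, chosen so that the parts equal to $k_i$ used by neither $X$ nor $J_i$ have sum divisible by $d$.
\end{itemize}
The last choice requires the sum of the unused parts equal to $k_i$ to be a multiple of $k_i$, and $k_i$ to divide $d$; both hold. The $J_i$ have bounded sums, so we may assume that they are constant.

Put $\nu=n-\deg X$. The parts of $\alpha_i$ accounted for neither by the plain cycles of $X$, nor by $J_i$, nor by $L_i$, are the grouped long parts and the remaining parts equal to $k_i$. Their sum is divisible by $d$ and their number is even. Likewise, the $i$-pairs of $X$ have total size divisible by $d$ and contain an even number of cycles. Hence the entries of $J_i$ and $L_i$ have sum $\nu$ modulo $d$. The total number of parts is congruent to $n$ modulo $2$, and the total number of cycles of $X$ is congruent to $\deg X$. So the parity condition of Lemma \ref{frames}(2) holds as well. That lemma gives a frame $R$, which we can take to be independent of $n$. Assign its cores to the parts listed in the $L_i$.

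Now every long part not in $J_i$ has a core. Its \emph{deficit} is the part minus the length of the core. This is a multiple of $d$. It is nonnegative because $c<M$ and $R$ is fixed. Let $D_i$ be the sum of the deficits in $\alpha_i$.

\medskip
\noindent\emph{Step 4: reaching degree $n$.}
Let $Y$ be the disjoint union of $X$, all the frames of Step 3, and $D_i/d$ copies of $Z_i$ for each $i$ with $k_i$ finite. For such $i$ we have $D_i\leq y_i(\infty)<\eta n$, so
$$\deg Y\leq(1-8\eta)n+\eta n+\deg R+3\eta n\leq(1-2\eta)n.$$
Also $\deg Y\equiv\deg X+\nu=n\pmod d$. Add $(n-\deg Y)/d$ copies of $Z_0$ to obtain a marked solution $Y'$ of degree $n$.

We claim that in $Y'$ the lengths of the plain cycles of $a_i$ are exactly the parts of $\alpha_i$ without a core, and that the $i$-pairs have total size $D_i$. If $k_i=\infty$, the first statement holds by construction, and the second follows by counting points. If $k_i$ is finite, the second statement holds by construction, and so does the first for all lengths other than $k_i$. Counting points gives it for $k_i$ too.

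\medskip
\noindent\emph{Step 5: absorbing the pairs.}
We distribute the $i$-pairs among the cores of $a_i$ so that each core receives pairs whose total size is its deficit. If $k_i$ is finite, this is possible because every $i$-pair has size $d$.

Let $k_i=\infty$. All $i$-pairs have sizes divisible by $d$ and at most some constant $B$. Those of size exactly $d$ have total size at least $n-\deg Y\geq2\eta n$. The long parts of $\alpha_i$ not exceeding $B/\eta$ have sum less than $\eta n$, and there are at most $\eta n/B$ larger parts. Therefore
\begin{equation}\label{waste}
\sum_{\lambda}\min\{\lambda,B\}<2\eta n,
\end{equation}
where $\lambda$ runs over the long parts of $\alpha_i$. Assign the pairs of size greater than $d$ one at a time, each to a core whose remaining deficit is at least its size. If some pair could not be assigned, then every remaining deficit would be less than $B$. By (\ref{waste}) their sum would be less than $2\eta n$. But this sum is the total size of the unassigned pairs, which is at least $2\eta n$. So all these pairs are assigned, and the pairs of size $d$ then fill the remaining deficits exactly.

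Finally let every core absorb the pairs assigned to it. The result is a solution with cycle types $\alpha_1,\alpha_2,\alpha_3$. This contradiction proves Theorem \ref{triples}. \qed

\section{Proof of Theorems \ref{main} and \ref{square}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large. By Lemma \ref{size} there are classes $C_i\subseteq A_i$ of $G$ with $\sum_{i=1}^k\delta(C_i)\geq(2+\varepsilon/2)n$. In particular at least three of them are nontrivial. Let $g\in G$ and let $C_{k+1}$ be the class of $g^{-1}$ in $G$. It is enough to show that $1\in C_1\cdots C_{k+1}$.

Suppose that two of these $k+1$ classes have the same exceptional cycle type. Their product contains $G\setminus\{1\}$ by Theorem \ref{lt}. One of the other classes is nontrivial, so the product of the others contains a nontrivial element, and we are done. Otherwise Lemma \ref{split} allows us to replace each $C_i$ by the class of $\Sym(n)$ containing it.

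Consider a list of at least four classes of $\Sym(n)$ contained in $G$, whose values of $\delta$ have sum $s\geq(2+\varepsilon')n$. Replace the two with smallest $\delta$ by the class in their product given by Lemma \ref{fusion}. The new sum is at least $\min\{s,\,n-2+s/2\}$, which is at least $(2+\varepsilon'/3)n$ for large $n$. After $k-2$ such steps we have three classes of even permutations with at most $(1-\varepsilon/3^{k})n$ cycles in total. Their product contains $1$ by Theorem \ref{triples}, and it is contained in $C_1\cdots C_{k+1}$.
\end{proof}

For Theorem \ref{square} we need to treat elements of bounded support separately. Squares of classes of type $k^j$ have been studied before (see \cite{LS} and the references there), and the little that we need follows quickly from Lemma \ref{glue}.

\begin{lemma}\label{small}
Let $k\geq5$ and let $g$ be a nontrivial even permutation. For some $j$, a product of two permutations of type $k^j$ in $\Sym(kj)$ has the same nontrivial cycle lengths as $g$.
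\end{lemma}

\begin{proof}
By taking disjoint unions we may assume that the nontrivial cycles of $g$ are one cycle of odd length or two cycles of even length. We only consider solutions in which all cycles of $a_1$ and $a_2$ have length $k$.

We claim that for every odd $s\geq1$ there is such a solution in which $a_3$ has a cycle $w$ of length $s$, fixes all other points, and $w$ is not invariant under $a_1$. For $s<k$ this follows from Theorem \ref{eks} in degree $k$. If $s$ is the largest odd number less than $k$, then $s>k/2$, so $w$ has a port. Let $\sigma$ be a $k$-cycle on $k$ new points, and glue the port to a $3$-link of the solution $(\sigma,\sigma^{-1},1)$. This lengthens $w$ by $2$, and the new $w$ again has a port. It is still not invariant under $a_1$, because $a_1$ has only been conjugated by a transposition of two of its points. Repeating this proves the claim.

Now let $s,t$ be even, and take the disjoint union of the solutions for $s-1$ and $t-1$. The first has a $3$-link from its cycle $w$ to a fixed point outside $w$. The second has a $3$-link from a fixed point outside its cycle $w'$ to $w'$. Gluing these links gives cycles of lengths $s$ and $t$.
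\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Let $n$ be large. By Lemma \ref{size}, after halving $\varepsilon$, the set $A$ contains a class $C$ whose elements have at most $(1/4-\varepsilon)n$ cycles. By Theorem \ref{lt} we may assume that $C$ is a class of $\Sym(n)$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be its cycle lengths, so that $\lambda_1\geq5$. Let $1\neq g\in G$ move exactly $m$ points. It is enough to find a subcollection $\alpha$ of the $\lambda_i$, with sum $n'\geq m$, such that $g$, viewed in $\Sym(n')$, is a product of two permutations of type $\alpha$. Indeed, on the other $n-n'$ points the two factors can be chosen inverse to each other.

If $\lambda_1\geq m$, take $\alpha=(\lambda_1)$ and apply Theorem \ref{eks}. So let $\lambda_1<m$. Let $j$ be minimal with $n'=\lambda_1+\cdots+\lambda_j\geq m$, and let $\alpha=(\lambda_1,\ldots,\lambda_j)$. Then $n'<2m$. The $j-1$ longest cycles have at least the average length, so $j-1\leq(1/4-\varepsilon)m$. Hence two copies of $\alpha$ and the cycle type of $g$ in $\Sym(n')$ together have at most
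$$2+(1/2-2\varepsilon)m+(n'-m/2)\leq(1-\varepsilon)n'+2$$
parts. The number of parts is congruent to $n'$ modulo $2$ because $g$ is even. Theorem \ref{triples}, with $\varepsilon/2$, therefore applies as soon as $m\geq m_0$, where $m_0$ depends only on $\varepsilon$.

There remains the case $\lambda_1<m<m_0$. The cycles of length at most $4$ cover at most $(1-4\varepsilon)n$ points. So some $k$ with $5\leq k<m_0$ occurs at least $4\varepsilon n/m_0^2$ times among the $\lambda_i$. There are only finitely many possibilities for $k$ and for the nontrivial cycle lengths of $g$. Thus the integer $j$ of Lemma \ref{small} is bounded in terms of $\varepsilon$, and for large $n$ we can take $\alpha=k^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bertram} E. Bertram, Even permutations as a product of two conjugate cycles, \emph{J. Combin. Theory Ser. A} \textbf{12} (1972), 368--380.

\bibitem{Dona} D. Dona, Products of three conjugacy classes in the alternating group, arXiv:2505.06012.

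\bibitem{EKS} A. L. Edmonds, R. S. Kulkarni and R. E. Stong, Realizability of branched coverings of surfaces, \emph{Trans. Amer. Math. Soc.} \textbf{282} (1984), 773--790.

\bibitem{GM} M. Garonzi and A. Mar\'oti, Alternating groups as products of four conjugacy classes, arXiv:2006.07703.

\bibitem{Henrio} Y. Henrio, Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels, preprint, 2000.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{KLMS} N. Keller, N. Lifshitz, A. Marmor and O. Sheinfeld, The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

\bibitem{KLS} N. Keller, N. Lifshitz and O. Sheinfeld, Improved covering results for conjugacy classes of symmetric groups via hypercontractivity, \emph{Forum Math. Sigma} \textbf{12} (2024).

\bibitem{LS} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} \textbf{174} (2008), 645--687.

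\bibitem{LT} M. Larsen and P. H. Tiep, Squares of conjugacy classes in alternating groups, arXiv:2305.04806.

\bibitem{LiSh} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, \emph{J. Algebra} \textbf{276} (2004), 552--601.

\bibitem{MP} A. Mar\'oti and L. Pyber, A generalization of the diameter bound of Liebeck and Shalev for finite simple groups, \emph{Acta Math. Hungar.} \textbf{164} (2021), 350--359.

\bibitem{Miller} G. A. Miller, On the product of two substitutions, \emph{Amer. J. Math.} \textbf{22} (1900), 185--190.

\bibitem{SWZ} J. Song, H. Wen and Z. Zhang, The Hurwitz existence problem in prime degree, arXiv:2609.20572.

\end{thebibliography}

\end{document}
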